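# STABILITY OF COASTING COSMOLOGIES WITH A DECAYING COSMOLOGICAL TERM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar-tensor gravity with a cosmological term $\lambda=c\phi^m$ has linearly expanding solutions with $\lambda\propto t^{-2}$. We determine which of them are attractors for the full field equations, on compact spatial sections and with no symmetry imposed. The vacuum solutions are nonlinearly stable when $m\notin[0,1]$ and $k\le0$, and have a growing mode otherwise. This includes the flat model $a\propto t$ of Einstein gravity with an exponential potential, whose stability was an open problem. For a barotropic fluid we obtain an explicit criterion of Jeans type, sharp except on its boundary. It is met for each sign of the curvature, so there are nonlinearly stable, positively curved universes that do not accelerate.

## 1. Introduction

Scalar-tensor theories, and the string theories that motivate them, allow the cosmological term to decay by its own dynamics. Linear expansion is a recurring outcome. It occurs in the linear dilaton background,$^{1}$ and Pimentel and Díaz-Rivera$^{2}$ found it in Brans-Dicke theory with $\lambda=c\phi^m$, for vacuum, a barotropic fluid and a vacuum fluid. Their solutions assume isotropy and a power law. They can account for a small $\lambda$ only if nearby inhomogeneous universes behave in the same way.

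In vacuum the theory is conformal to Einstein gravity with an exponential potential, whose isotropic attractors are known.$^{3,4}$ Without symmetry, the flat models $a=t^p$ were proved stable by Ringström$^{5}$ for $p>1$ and by Bernhardt$^{6}$ for $2/3<p<1$. The coasting case $p=1$ is stated as open in Ref. 6. For negative curvature, Andersson and Moncrief$^{7}$ proved the stability of the Milne model and of higher dimensional vacuum cones. Such cones reduce to coasting models with a potential for a discrete set of slopes.$^{8}$ The Milne model is also stable in the presence of a fluid with $0<p/\rho<1/3$, whose density becomes negligible.$^{9}$ Recently the Einstein-de Sitter model was proved stable with a polytropic fluid.$^{10}$

Here we treat all three families of Ref. 2. We prove nonlinear stability for $p=1$, for the hyperbolic models with every admissible slope, and for coasting models of any curvature in which the fluid keeps a fixed share of the energy and an explicit criterion holds. Outside the closure of the stable range we construct growing modes.

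The proof uses the conformal frame in which $\lambda$ is constant. There the solutions are static, and a suitable gauge makes the perturbation equations triangular. The gauge is of the type introduced by DeTurck and Friedrich$^{11,12}$ and used in Refs. 5 and 6. From Ref. 6 we also take the idea of treating spatial averages separately and controlling lapse and shift by the gauge condition.

## 2. Field Equations

Let $\hat g$ be the physical metric, with signature $(-,+,+,+)$. We take $\omega$ constant, $B=3+2\omega>0$ (no ghost), $\phi>0$, and $\lambda=c\phi^m$ with $m\ne0$. The equations are

$$\hat G_{\mu\nu}=\frac{8\pi T_{\mu\nu}}{\phi}-\lambda\hat g_{\mu\nu}+\frac{\omega}{\phi^2}\Big(\phi_{,\mu}\phi_{,\nu}-\frac12\hat g_{\mu\nu}\phi_{,\alpha}\phi^{,\alpha}\Big)+\frac{\hat\nabla_\mu\hat\nabla_\nu\phi-\hat g_{\mu\nu}\hat\Box\phi}{\phi},\tag{1}$$

$$B\,\hat\Box\phi=8\pi T^\mu_\mu+2(m-1)\phi\lambda,\qquad \hat\nabla^\mu T_{\mu\nu}=0.\tag{2}$$

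The sign of $\lambda$ is that of the Friedmann equations of Ref. 2. Matter is either absent or a perfect fluid with velocity $\hat u$ and $p=\epsilon\rho$. In the second case $m=2/(1+3\epsilon)$. Define

$$\beta=1-\frac1m,\qquad \kappa_0=\frac{B}{m^2}-\beta^2=\frac{B-(m-1)^2}{m^2},\tag{3}$$

so that $2\beta=1-3\epsilon$ for a fluid.

Let $(\Sigma,\gamma)$ be a compact connected 3-manifold without boundary, of constant curvature $\kappa$, and let $k$ be the sign of $\kappa$. The solutions of Ref. 2, where $a=a_1t$ and $\kappa=k/a_1^2$, are

$$\hat g=-dt^2+t^2\gamma,\qquad \phi=\phi_1t^{-2/m},\qquad \lambda=\frac{\lambda_1}{t^2},\qquad \frac{8\pi\rho}{\phi}=\frac{\bar\sigma}{t^2},\tag{4}$$

$$\lambda_1=c\phi_1^m=\frac{2B}{m^2}+\frac{\bar\sigma}{m},\qquad \kappa=\kappa_0+\frac w2,\qquad w=(1+\epsilon)\bar\sigma .\tag{5}$$

In vacuum $\bar\sigma=0$, and all fluid variables and equations below are omitted.

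We call (4) **stable** if there are $\nu>0$ and an integer $N$ with the following property. Take any smooth initial data that satisfy the constraints and lie at a sufficiently small distance $\theta$, in $H^{N+1}(\Sigma)$, from the data of (4) at $t=1$. Then their maximal development is future causally geodesically complete. Moreover, in suitable coordinates it agrees with a solution (4) of the same theory up to relative errors $O(\theta t^{-\nu})$, uniformly on $\Sigma$. The parameters of this limit are within $O(\theta)$ of the original ones.

We call (4) **unstable** if the linearization of (1) and (2) has a solution that is not pure gauge and whose relative size grows like a positive power of $t$.

### 2.1 The static frame

Introduce $\psi,g,u,\sigma,\delta$ by

$$\phi=\phi_1e^{-2\psi/m},\quad \hat g=e^{2\psi}g,\quad \hat u^\mu=e^{-\psi}u^\mu,\quad \frac{8\pi\rho}{\phi}e^{2\psi}=\sigma=\bar\sigma e^{(1+\epsilon)\delta}.\tag{6}$$

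For the Einstein metric $\tilde g=\phi\hat g=\phi_1e^{2\beta\psi}g$, Eq. (1) reads

$$\tilde R_{\mu\nu}=\frac{2B}{m^2}\psi_{,\mu}\psi_{,\nu}+\lambda_1g_{\mu\nu}+\sigma\Big[(1+\epsilon)u_\mu u_\nu+\frac{1-\epsilon}2g_{\mu\nu}\Big].\tag{7}$$

Its left side equals $R_{\mu\nu}-2\beta\nabla_\mu\nabla_\nu\psi+2\beta^2\psi_{,\mu}\psi_{,\nu}-\beta(\Box\psi+2\beta\psi_{,\alpha}\psi^{,\alpha})g_{\mu\nu}$. Using (5), and writing $\Pi_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$, the field equations become

$$R_{\mu\nu}-2\beta\nabla_\mu\nabla_\nu\psi=2\kappa_0(g_{\mu\nu}+\psi_{,\mu}\psi_{,\nu})+(1+\epsilon)\sigma\Pi_{\mu\nu}-\frac{m\kappa_0}{B}(\sigma-\bar\sigma)g_{\mu\nu},\tag{8}$$

$$\Box\psi+2\beta(\psi_{,\alpha}\psi^{,\alpha}+1)=\frac{m\beta}{B}(\sigma-\bar\sigma),\tag{9}$$

$$u^\mu\delta_{,\mu}+\nabla_\mu u^\mu=0,\qquad u^\nu\nabla_\nu u_\mu+\Pi_\mu^\nu(\epsilon\delta+2\beta\psi)_{,\nu}=0.\tag{10}$$

With $\tau=\ln t$, the solution (4) is now $\bar g=-d\tau^2+\gamma$, $\psi=\tau$, $\delta=0$, $u=\partial_\tau$. Only derivatives of $\psi$ occur in (8)–(10).

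Put $W^\mu=g^{\alpha\nu}(\Gamma^\mu_{\alpha\nu}-\bar\Gamma^\mu_{\alpha\nu})$. We impose the gauge

$$Z^\mu\equiv W^\mu-2\beta\nabla^\mu\psi-2\beta(\partial_\tau)^\mu=0.\tag{11}$$

The reduced equations are obtained by subtracting $\nabla_{(\mu}Z_{\nu)}$ from the left side of (8) and adding $Z^\mu\psi_{,\mu}$ to that of (9). Write $g=\bar g+h$ and $\psi=\tau+\chi$, and let a dot denote $\partial_\tau$. The two left sides are then exactly

$$R_{\mu\nu}-\nabla_{(\mu}W_{\nu)}+\beta\dot h_{\mu\nu},\qquad g^{\mu\nu}\bar\nabla_\mu\bar\nabla_\nu\chi-2\beta\dot\chi .$$

The appendix shows that this system is hyperbolic and preserves (11).

### 2.2 Perturbation equations

Let $D$ be the connection of $\gamma$ and $\Delta=D^iD_i$. Let $\mu_1$ be the first positive eigenvalue of $-\Delta$ on functions, and let $\langle\cdot\rangle$ be the mean over $\Sigma$. Set

$$h_{00}=n,\qquad h_{0i}=X_i,\qquad h_{ij}=H_{ij}=\eta\gamma_{ij}+S_{ij},\qquad u^i=z^i,$$

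with $S$ trace free, and collect the unknowns in $U=(h,\dot h,Dh,\dot\chi,D\chi,\delta,z)$. The letter $Q$ stands for any of finitely many remainders. Each is a smooth function of $U,DU,D^2U$ that vanishes to second order at zero, time derivatives of $U$ having been eliminated with the evolution equations. Finally, put

$$L=\partial_\tau^2+2\beta\partial_\tau,\qquad r=\frac{mw}{B},\qquad J=(1+\epsilon)w-r\kappa_0 .$$

The linear part of $2(R_{\mu\nu}-\nabla_{(\mu}W_{\nu)})$ is $-\bar\Box h_{\mu\nu}-2\bar R_{\mu\alpha\nu\rho}h^{\alpha\rho}+2\bar R^\alpha_{(\mu}h_{\nu)\alpha}$. Its curvature terms vanish in the $00$ component and equal $6\kappa S_{ij}$ in the $ij$ components. The corresponding linear parts of the right side of (8) are $2\kappa_0(n+2\dot\chi)+r\kappa_0\delta$ and $2\kappa H_{ij}+J\delta\gamma_{ij}$. Together with (9), this gives

$$(L-\Delta+2\kappa)S=Q,\tag{12}$$
$$(L-\Delta-4\kappa)\eta=2J\delta+Q,\tag{13}$$
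$$(L-\Delta)\chi=-\beta r\delta+Q,\tag{14}$$
$$(L-\Delta-4\kappa_0)n=8\kappa_0\dot\chi+2r\kappa_0\delta+Q.\tag{15}$$

The $0i$ equation does not contain $S$ at linear order and will not be needed. The gauge condition is $W_\mu=2\beta(\chi_{,\mu}+h_{0\mu})$, that is,

$$\dot n+4\beta n=2\,\mathrm{div}X-3\dot\eta-4\beta\dot\chi+Q,\tag{16}$$
$$\dot X+2\beta X=\mathrm{div}S+\tfrac12D(n-\eta)-2\beta D\chi+Q.\tag{17}$$

To first order $u_0=-1+n/2$ and $u_i=z_i+X_i$. The Euler equation is therefore $(\partial_\tau+2\beta)(z+X)=D(n/2-\epsilon\delta-2\beta\chi)+Q$. After subtracting (17), the fluid equations are

$$\dot\delta+\tfrac32\dot\eta+\mathrm{div}\,z=Q,\tag{18}$$
$$\dot z+2\beta z=-\epsilon D\delta+\tfrac12D\eta-\mathrm{div}S+Q.\tag{19}$$

Applying $\partial_\tau+2\beta$ to (18), and using (19) and (13), we obtain

$$(L-\epsilon\Delta+3J)\delta=-2(\Delta+3\kappa)\eta+\mathrm{div\,div}S+Q.\tag{20}$$

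On the eigenspace $-\Delta=\mu$, the pair $(\eta,\delta)$ is thus governed by $L+A(\mu)$, where

$$A(\mu)=\begin{pmatrix}\mu-4\kappa&-2J\\-2(\mu-3\kappa)&\epsilon\mu+3J\end{pmatrix}.\tag{21}$$

In vacuum $A(\mu)$ is the number $\mu-4\kappa$.

### 2.3 Criteria for stability and instability

Consider a smooth solution of (8)–(11) on $[0,T]$. We adapt the background to it in two cases.

* **$k=0$.** Every parallel metric near $\gamma$ gives a solution (4) with the same connection, and hence the same reduced equations. We choose it so that the parallel part of $H(T)$ vanishes. The parallel part of a tensor is the average of its Cartesian components over a covering torus.
* **$k\ne0$, with a fluid.** We choose $\bar\sigma$ so that the background has the same total particle number as the solution. Section 4 shows that this is possible.

Let $\|\cdot\|_j$ be the norm of $H^j(\Sigma)$, and fix $\nu>0$. We say that a field $f$ *decays* if for every $j$ there are $d$ and $C$, independent of $T$ and of the solution, such that

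$$\sup_{[0,T]}e^{\nu\tau}\|f\|_j\le C\Big(\|U(0)\|'_d+\sup_{[0,T]}e^{\nu\tau}\|Q\|_d\Big).\tag{22}$$

The last norm is summed over all the remainders. The prime means that, for $k=0$, the parallel part of $H(0)$ is left out. Every $Q$ decays by definition, and so do the spatial derivatives of a decaying field.

**Lemma.** *Let $\alpha,\beta>0$ and*

$$0<\nu<\nu_*\equiv\beta-\sqrt{\max(\beta^2-\alpha,0)}.\tag{23}$$

*In (a) and (b), assume that $F$ decays and that the initial data of $Y$ are bounded by the right side of (22).*

*(a) Suppose $LY+M(\mu)Y=F$ on each eigenspace of $-\Delta$ in which $Y$ has a component. Here $M(\mu)$ is a matrix of size one or two, affine in $\mu$, with real eigenvalues $\ge\alpha$. Then $Y$ and $\dot Y$ decay.*

*(b) If $\dot Y+qY=F$ with $q\ge2\beta$, then $Y$ and $\dot Y$ decay.*

*(c) If $\dot Y$ decays and $Y(T)=0$, then $Y$ decays.*

*Proof.* In (a), the first order system for $(Y,\dot Y)$ has a matrix $\mathcal M$ of size at most four and norm $O(1+\mu)$. Its eigenvalues are $-\beta\pm\sqrt{\beta^2-x}$, with $x$ an eigenvalue of $M$, so their real parts are at most $-\nu_*$. Putting $\mathcal M$ in triangular form by a unitary matrix gives

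$$|e^{\tau\mathcal M}|\le C(1+\mu)^3(1+\tau)^3e^{-\nu_*\tau}.$$

Parseval's identity and Duhamel's formula now give (22), with a loss of six derivatives. Parts (b) and (c) follow by integrating from $0$ and from $T$, respectively. ∎

In every application the initial data are controlled by $U(0)$, using (18) for $\dot\delta$ and Poincaré's inequality for $\chi-\langle\chi\rangle$. The constants depend only on the coefficients and on $\nu_*-\nu$, so they are uniform under small changes of the background.

The following two statements are proved in the appendix.

**Proposition 1.** *Let $\beta>0$, and let $\epsilon>0$ if there is a fluid. If $U$ decays for the adapted backgrounds, with uniform constants, then (4) is stable with rate $\nu$.*

**Proposition 2.** *The solution (4) is unstable if $\beta<0$. It is also unstable if $\beta\ge0$ and $A(\mu)$ has a negative eigenvalue for some eigenvalue $\mu\ne3\kappa$ of $-\Delta$ on functions.*

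## 3. The vacuum solutions

Here $\kappa=\kappa_0$ and $r=J=0$.

**Theorem 1.** *A vacuum solution (4) is stable if*

$$m\notin[0,1]\quad\text{and}\quad 3+2\omega\le(m-1)^2,\tag{24}$$

*that is, if $\beta>0$ and $k\le0$. In every other case it is unstable.*

For $0<m<1$ we have $\beta<0$, and Proposition 2 applies. We may therefore assume $\beta\ge0$. Note that $\beta=0$ forces $k=1$.

### 3.1 $k\ne0$

If $k=1$, then $A(0)=-4\kappa<0$ and the solution is unstable.

Let $k=-1$. For trace free $S$, integration by parts gives Koiso's identity$^{13}$

$$\int_\Sigma\Big(\tfrac12|D_iS_{jl}-D_jS_{il}|^2+|\mathrm{div}S|^2\Big)=\int_\Sigma\big(|DS|^2+3\kappa|S|^2\big).\tag{25}$$

Hence $-\Delta+2\kappa\ge|\kappa|$ on such tensors. Take $\alpha=\min(|\kappa|,\mu_1)$. By part (a) of the Lemma, (12) and (13) show that $S,\dot S,\eta,\dot\eta$ decay. The other fields follow in three steps.

1. In (14), apply (a) to $\chi-\langle\chi\rangle$ and (b) to $\langle\dot\chi\rangle$. Thus $\dot\chi$ and $D\chi$ decay.
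2. Apply (a) to $n-\langle n\rangle$ in (15), and (b) to the mean of (16), in which $\langle\mathrm{div}X\rangle=0$. Thus $n$ and $\dot n$ decay.
3. Apply (b) to (17). Thus $X$ and $\dot X$ decay.

So $U$ decays, and Proposition 1 gives stability with any rate allowed by (23).

### 3.2 $k=0$ solutions

Equations (12) and (13) combine into $(L-\Delta)H=Q$. The kernel of $\Delta$ consists of the parallel tensors. Let $\alpha$ be the first positive eigenvalue of $-\Delta$ on symmetric 2-tensors. Then $\alpha\le\mu_1$, with equality on a torus.

Part (a) applies to the component of $H$ orthogonal to the kernel. Part (b) applies to the parallel part of $\dot H$. Part (c) then applies to the parallel part of $H$, by our choice of background. Hence $H$ and $\dot H$ decay. Steps 1–3 are unchanged, and Theorem 1 follows. ∎

In the Einstein frame, $\varphi=\pm\sqrt{B/2}\,\ln\phi$ is a canonical field with potential $V=ce^{-\xi\varphi}$, where $\xi^2=2(m-1)^2/B$. The choice $m=-1$, $B=8/\xi^2$ realizes any slope, and the Einstein metric also coasts. The appendix proves completeness in that frame as well, so we have the following result.

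**Corollary.** *For Einstein gravity with $V=ce^{-\xi\varphi}$, $c>0$, the solution $a\propto t$ is future nonlinearly stable on every compact flat 3-manifold if $\xi^2=2$, and on every compact hyperbolic 3-manifold if $\xi^2>2$.*

The torus with $\xi^2=2$ is the case $p=1$ left open in Ref. 6.

## 4. Barotropic equation of state

Now let $\bar\sigma>0$ and $-1<\epsilon\le1$, with $\epsilon\ne-1/3$. In physical variables the constant $J$ is

$$J=\frac{4\pi(\rho+p)t^2}{\phi}\left[1-\epsilon+\frac{(1-3\epsilon)^2}{(1+3\epsilon)(3+2\omega)}\right].\tag{26}$$

It is positive for $0\le\epsilon\le1$. For dust it equals $4\pi G\rho t^2$, where $G=\phi^{-1}(4+2\omega)/(3+2\omega)$ is the measured gravitational constant.

**Theorem 2.** *A barotropic solution (4) is stable if $0<\epsilon<1/3$ and*

$$\tfrac43\kappa<J<\epsilon(\mu_1-4\kappa).\tag{27}$$

*It is unstable if $\epsilon\notin(0,1/3)$, or if either inequality in (27) is strictly reversed.*

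The proof uses

$$\mathrm{tr}A=(1+\epsilon)\mu+3J-4\kappa,\qquad \det A=\mu\,[\epsilon(\mu-4\kappa)-J].\tag{28}$$

*Choice of background.* Assume $0<\epsilon<1/3$ and (27). By (10), the particle number

$$\mathcal N=\Big(\frac{\phi_1\bar\sigma}{8\pi}\Big)^{1/(1+\epsilon)}\int_\Sigma e^\delta u^0\sqrt{-g}\,d^3x$$

is conserved. It is the flux of $\rho^{1/(1+\epsilon)}\hat u$, so it is determined by the physical data.

Let $k\ne0$, and keep $c,\omega,\epsilon$ fixed. Then (5) defines a family of backgrounds parametrized by $\bar\sigma$, with volume proportional to $|\kappa|^{-3/2}$. Along this family,

$$\frac{d\ln\mathcal N}{d\ln\bar\sigma}=\frac1{1+\epsilon}\Big(1+\frac{\bar\sigma}{m^2\lambda_1}\Big)-\frac{3w}{4\kappa}=\frac{B\,(4\kappa-3J)}{2(1+\epsilon)m^2\lambda_1\kappa}\ne0.\tag{29}$$

A change of order $\theta$ in $\bar\sigma$ therefore matches $\mathcal N$ to the data, and it preserves (27). Expanding the integral then gives, at all times,

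$$\langle\delta\rangle+\tfrac32\langle\eta\rangle=\langle Q\rangle\qquad(k\ne0).\tag{30}$$

*Stability.* The fields $S$ and $\dot S$ decay. For $k\le0$ the argument is that of Section 3, and for $k=1$ it follows from $-\Delta+2\kappa\ge2\kappa$.

Next consider $\mu\ge\mu_1$. Since $J>0$, (27) gives $\mu>\max(4\kappa,0)\ge3\kappa$. The off-diagonal entries of $A(\mu)$ then have a positive product, so its eigenvalues are real. By (27) and (28) they are positive. The smaller one is at least $\det A/\mathrm{tr}A$, which has a positive lower bound on $[\mu_1,\infty)$. Part (a), applied to (13) and (20), shows that the nonconstant parts of $\eta,\delta,\dot\eta,\dot\delta$ decay.

The mean of (20), combined with (30) if $k\ne0$, is

$$(L+3J-4\kappa)\langle\delta\rangle=\langle Q\rangle .\tag{31}$$

Hence $\langle\delta\rangle$ and $\langle\dot\delta\rangle$ decay, and so does $\langle\dot\eta\rangle$ by (18). The decay of $\langle\eta\rangle$ follows from (30) if $k\ne0$, and from part (c) if $k=0$.

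Steps 1–3 of Section 3.1 now apply, because $\delta$ decays and $\mu_1-4\kappa_0>\mu_1-4\kappa>0$. Finally, $z$ decays by (19). Taking for $\alpha$ the least of the positive lower bounds just used, we conclude by Proposition 1.

*Instability.* We apply Proposition 2 in each case.

* If $\epsilon>1/3$, then $\beta<0$.
* If $\epsilon\le0$, then $\det A(\mu)<0$ for all large $\mu$.
* If $0<\epsilon\le1/3$ and $3J<4\kappa$, then $\kappa>0$ and $A(0)$ has the negative eigenvalue $3J-4\kappa$. This covers every radiation solution, for which $3J-4\kappa=-w-4B$.
* If $0<\epsilon<1/3$, $3J\ge4\kappa$ and $J>\epsilon(\mu_1-4\kappa)$, then $\det A(\mu_1)<0$. This suffices unless $\mu_1=3\kappa$, which occurs only on the sphere $S^3$. There we use the eigenvalue $\mu=8\kappa$, for which $\epsilon(\mu-4\kappa)<4\kappa/3\le J$.

This proves Theorem 2. ∎

The upper bound in (27) says that $\Sigma$ supports no wave longer than the Jeans length. A similar mechanism is known at the linear level for the Einstein static universe,$^{14}$ whose homogeneous mode remains unstable. Here the lower bound in (27) removes that mode too.

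The criterion can be met for each sign of the curvature.

* **$k=-1$.** Take $B<(m-1)^2$. Then (27) holds on any $\Sigma$ when $\bar\sigma$ is small enough.
* **$k=0$.** Take $B<(m-1)^2$ and $w=-2\kappa_0$. Then (27) holds on a cubic torus of side less than $2\pi\sqrt{\epsilon/J}$.
* **$k=1$.** Take $\epsilon=1/5$ and $B=1/16$. Then $\kappa_0=0$, $J=12\kappa/5$, and (27) reduces to $\mu_1>16\kappa$. This holds on the Poincaré dodecahedral space, where $\mu_1=168\kappa$.$^{15}$

## 5. Vacuum fluid

For $p=-\rho$, conservation makes $\rho=\rho_0$ constant. With $m=-1$, Eqs. (1) and (2) are the vacuum equations with $c$ replaced by $c+8\pi\rho_0$. The coasting solution has

$$c+8\pi\rho_0=2B\phi_1,\qquad \beta=2,\qquad \kappa=2\omega-1.$$

Theorem 1 therefore gives the following.

**Theorem 3.** *The vacuum fluid solution is stable for $-3/2<\omega\le1/2$ and unstable for $\omega>1/2$. In the stable range, every nearby universe satisfies*

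$$\Lambda_{\rm eff}=\frac{8\pi\rho_0}{\phi}+\lambda=\frac{2(3+2\omega)}{t^2}\,\big[1+O(t^{-\nu})\big].\tag{32}$$

The constant $\rho_0$ does not appear in the vacuum form of (8) and (9). Hence the rate $\nu$, and the admissible size of the perturbation in the variables (6), are independent of the vacuum energy, provided $c+8\pi\rho_0>0$.

## 6. Final remarks

In the stable ranges, the laws $a\propto t$, $\phi\propto t^{-2/m}$ and $\lambda\propto t^{-2}$ hold asymptotically for an open set of initial data, with no assumption of symmetry or of a power law. For $k=1$ we know of no earlier nonlinear future stability theorem without accelerated expansion.

The results also restrict the physical use of these models. From the definitions,

$$3J-4\kappa=r\,(3\beta^2-B/m^2)-4\kappa_0 .$$

For $0<\epsilon<1/3$ this is negative when $B\ge3(m-1)^2$, and $1<m<2$ in that range. So every barotropic coasting model with positive density and $\omega\ge0$ is unstable. For the large $\omega$ required by solar system tests, the only stable ones among the three families are the vacuum solutions with $|m-1|\ge\sqrt{3+2\omega}$.

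Our instability statements are linear. We have not decided the cases of equality in (27), and we have not treated noncompact spatial sections.

## 7. Appendix

### 7.1 The reduced system

The reduced equations for $f=h,\chi$ have the form $g^{\mu\nu}\bar\nabla_\mu\bar\nabla_\nu f=F(U)$. With $f_0=\dot f$ and $f_i=D_if$ they become

$$-g^{00}\dot f_0=2g^{0i}D_if_0+g^{ij}D_if_j-F,\qquad g^{ij}\dot f_j=g^{ij}D_jf_0,$$

supplemented by $\dot f=f_0$ for $f=h$. In (10), regard $u$ as a function of $z$ and $h$. Multiply the first equation by $\epsilon$, and contract the second with $\partial u^\mu/\partial z^i$. For $\epsilon>0$ and small $U$, the result is a symmetric hyperbolic system

$$\mathcal A^0(U)\dot U=\mathcal A^i(U)D_iU+\mathcal F(U),\qquad \mathcal F(0)=0.\tag{33}$$

Its coefficients are built from $U$ and $\gamma$ alone, so $\mathcal A^\mu(0)$ and $\mathcal F'(0)$ are parallel. Smooth data have a unique smooth local solution, which continues as long as $U$ stays small in $C^1$. For this, and for the Moser and interpolation inequalities used below, see Ref. 16.

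Given physical data, set $n=X=0$ at $\tau=0$, and choose $\dot n,\dot X$ so that $Z=0$ there. Then $\|U(0)\|_N\le C\theta$.

Let $E_{\mu\nu}$ be the left side of (7) minus the right side. When (10) holds, the Bianchi identity says that the $\tilde g$-divergence of the trace reverse of $E$ is a multiple of the residual of (9). For a solution of the reduced system that residual is $-Z^\alpha\psi_{,\alpha}$, and

$$E_{\mu\nu}=\nabla_{(\mu}Z_{\nu)}+\beta Z^\alpha\psi_{,\alpha}\,g_{\mu\nu}.$$

Thus $Z$ obeys a linear homogeneous wave equation. At $\tau=0$, the constraints together with $Z=0$ give $\dot Z=0$. Hence $Z$ vanishes identically, and (8)–(11) hold.

### 7.2 Proof of Proposition 1

The estimate (22) loses derivatives. We compensate with a crude bound on a high norm, whose growth rate does not depend on its order.

If $k\ne0$ and there is a fluid, first match the particle number as in Section 4. If $k=0$, let $\gamma_T$ be the parallel part of $g_{ij}(T)$, and let $U_T$ be the perturbation relative to $\gamma_T$. If $k\ne0$, put $\gamma_T=\gamma$ and $U_T=U$. Suppose that the solution exists on $[0,T]$ and that

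$$\|U_T(\tau)\|_3\le\theta^{3/4}e^{-\nu\tau},\qquad 0\le\tau\le T.\tag{34}$$

For small $\theta$ this holds when $T$ is small. Evaluating it at $\tau=0$ gives $|\gamma_T-\gamma|\le C\theta^{3/4}$, so all constants below are uniform in $T$. It also gives

$$\|U_T(0)\|_N\le C\theta^{3/4},\qquad \|U_T(0)\|'_N\le C\theta,$$

where the second bound holds because a change of flat background alters only the parallel part of $H$. We drop the subscript $T$.

Let $\mathcal E=\int_\Sigma\langle \mathcal A^0D^NU,D^NU\rangle$, the brackets now denoting the pointwise inner product. Solve (33) for $\dot U$, apply $D^N$, and integrate by parts. Because the coefficients at $U=0$ are parallel, their commutators with $D^N$ give only curvature terms, of order at most $N-1$ in $U$. The Moser inequalities bound the nonlinear terms. We obtain

$$\dot{\mathcal E}\le K_0\mathcal E+C_N\big(\|U\|_{C^1}\|U\|_N+\|U\|_{N-1}\big)\|U\|_N .$$

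The constant $K_0$ comes from the term $\mathcal F'(0)D^NU$ and is independent of $N$.

Now $\|U\|_{C^1}\le C\theta^{3/4}$ by (34). Also $\|U\|_{N-1}\le b\,\mathcal E^{1/2}+C_{N,b}\|U\|_0$ for every $b>0$. For $\theta$ small, depending on $N$, it follows that $\dot{\mathcal E}\le(K_0+1)\mathcal E+C_N\|U\|_0^2$. Therefore

$$\|U(\tau)\|_N\le C_N\theta^{3/4}e^{K\tau},\qquad K=(K_0+1)/2.\tag{35}$$

Let $d\ge2$ be the index in (22) for $f=U$ and $j=3$. Fix $N$ so large that $\vartheta=(d-1)/(N-3)$ satisfies $\vartheta(K+\nu)\le\nu/2$. Interpolation between (34) and (35) gives

$$\|U\|_{d+2}\le C\|U\|_3^{1-\vartheta}\|U\|_N^{\vartheta}\le C\theta^{3/4}e^{-\nu\tau/2}.$$

The remainders are quadratic, so $\|Q\|_d\le C\|U\|_{d+2}^2\le C\theta^{3/2}e^{-\nu\tau}$. Inserting this in (22), we find

$$\|U_T(\tau)\|_3\le C\theta e^{-\nu\tau},\qquad 0\le\tau\le T.\tag{36}$$

For small $\theta$ this strictly improves (34). The quantity $\sup_{\tau\le T}e^{\nu\tau}\|U_T(\tau)\|_3$ is continuous in $T$. By the continuation criterion, the solution is global and (36) holds for every $T$.

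For $k=0$, (36) gives $|\gamma_\tau-\gamma_T|\le C\theta e^{-\nu\tau}$. So $\gamma_T$ converges to a flat metric $\gamma_\infty$, and (36) holds relative to it. For $k\ne0$ put $\gamma_\infty=\gamma$. The bounds on $\dot\chi$ and $D\chi$ give $\chi=\chi_\infty+O(\theta e^{-\nu\tau})$, with $\chi_\infty$ constant. Setting $t=e^{\tau+\chi_\infty}$ in (6) yields (4), with spatial metric $\gamma_\infty$ and relative errors $O(\theta t^{-\nu})$.

It remains to prove completeness. Consider the metric $e^{2q\psi}g$ with $q>0$; $q=1$ is the physical frame and $q=\beta$ is the Einstein frame. Let $v$ be the tangent of a future directed causal geodesic with affine parameter $\ell$, and let $P=-e^{q\psi}g(\partial_\tau,v)$. By (36) and causality, $|v^i|\le Cv^0$ and $P$ is comparable to $e^{q\tau}v^0$. The geodesic equation gives

$$\frac{dP}{d\ell}=-e^{q\psi}\Big[q\dot\psi\,g(v,v)-q\,v^\mu\psi_{,\mu}\,g(\partial_\tau,v)+\tfrac12\dot h(v,v)\Big].$$

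The bracket equals $q\gamma_{\infty ij}v^iv^j+O(e^{-\nu\tau})(v^0)^2$. Hence $d\ln P/d\tau\le Ce^{-\nu\tau}$, and $P$ is bounded above. It follows that $d\ell/d\tau\ge C^{-1}e^{q\tau}$, so the geodesic is future complete. The spacetime constructed is therefore the whole future of the maximal development. ∎

### 7.3 Proof of Proposition 2

Here we work with the linearized equations, so $Q=0$. A gauge transformation leaves $\delta$ unchanged and adds a Lie derivative of $\gamma$ to $H$. It therefore also preserves the transverse traceless part of $H$, and the linearized scalar curvature of the slices, $-2(\Delta+3\kappa)\eta+\mathrm{div\,div}S$.

Let $\beta<0$. The transverse traceless tensors form an infinite dimensional space invariant under $\Delta$. Choose an eigentensor $S_0$ among them with eigenvalue $\mu>\beta^2-2\kappa$ of $-\Delta$. Then

$$S=e^{-\beta\tau}\cos\big(\tau\sqrt{\mu+2\kappa-\beta^2}\big)\,S_0,$$

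with all other fields zero, solves the reduced equations and the gauge condition. Its amplitude grows like $t^{|\beta|}$.

Let $\beta\ge0$, and let $-x<0$ be an eigenvalue of $A(\mu)$. Choose $s>0$ with $s(s+2\beta)=x$, and a function $Y\neq0$ with $-\Delta Y=\mu Y$. Take $S=0$, and let $(\eta,\delta)$ be $e^{s\tau}Y$ times the corresponding eigenvector. Then (13) and (20) hold, and (14) is solved by $\chi=-\beta r\delta/(x+\mu)$, or by $\chi=0$ in vacuum.

Put $X=D\zeta$, with $n$ and $\zeta$ proportional to $e^{s\tau}Y$. The gauge conditions (16) and (17) hold if

$$(s+4\beta)n+2\mu\zeta=-3s\eta-4\beta s\chi,\qquad (s+2\beta)\zeta-\tfrac12n=-\tfrac12\eta-2\beta\chi .$$

This system is solvable, because its determinant is $(s+2\beta)(s+4\beta)+\mu>0$. Define $z\propto e^{s\tau}$ by (19). Reversing the derivation of (20), and dividing by $s+2\beta$, gives (18).

Thus (9), (10), (11) and $E_{ij}=0$ hold to first order. The linearized Bianchi identity reduces to

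$$(s+4\beta)E_{00}=2D^iE_{0i},\qquad (s+2\beta)E_{0i}=\tfrac12D_iE_{00}.$$

Hence $[(s+2\beta)(s+4\beta)-\Delta]E_{00}=0$, which forces $E_{00}=0$ and then $E_{0i}=0$. We have a solution of all the linearized equations that grows like $t^s$. Since $(\eta,\delta)\ne0$ and $\mu\ne3\kappa$, one of the gauge invariants above is nonzero. ∎
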